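\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sI}{\mathcal I}
\newcommand{\sL}{\mathcal L}
\newcommand{\sT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sass}{Standing Assumption}

\begin{document}

\title{Necessary and sufficient conditions for monotonicity and convexity under Poisson optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Poisson optimal stopping problem a diffusion $X$ can be stopped, for a reward $e^{-\beta\tau}g(X_\tau)$, only at the events of a Poisson process with rate $\theta(X_t)$. Let $V_\theta$ be the value function and let $\Psi=\frac{\theta g}{\beta+\theta}$. Under integrability and growth conditions, Hobson showed that $V_\theta$ is increasing if both $\theta$ and $\Psi$ are increasing, and convex if $\Psi$ is convex and $X$ is a martingale. We remove the hypothesis on $\theta$ and the side conditions, and prove the converses. For arbitrary non-negative Borel $\theta$ and $g$, and among diffusions for which the value is finite, $V_\theta$ is increasing for every diffusion if and only if $\Psi$ is increasing, and convex for every martingale diffusion if and only if $\Psi$ is convex. We also find the exact boundary condition for convexity when $X$ is a local martingale. For continuous data of linear growth on the line we characterise the problems with a given drift whose value is convex for every volatility. The main tool is a bound on sign changes, which shows in particular that $V_\theta$ crosses no level more often than $\Psi$ does.
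\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a one-dimensional diffusion, $g\ge0$ a payoff and $\beta>0$ a discount rate. An agent who may stop whenever she likes obtains the classical value $w(x)=\sup_\tau\E^x[e^{-\beta\tau}g(X_\tau)]$. If instead she has to wait for an opportunity, as the seller of an illiquid asset has to wait for a buyer, then her value is
\begin{equation}\label{eq:V}
V_\theta(x)=\sup_{\tau\in\sT(\T^\theta)}\E^x[e^{-\beta\tau}g(X_\tau)].
\end{equation}
Here $\T^\theta$ is the set of event times of a Poisson process with rate $\theta(X_t)$, and $\sT(\T^\theta)$ is the family of stopping times confined to that set.

For a constant rate this problem was introduced by Dupuis and Wang~\cite{DW} and developed by Lempa~\cite{Lempa}, Lange et al~\cite{LRS} and Alvarez et al~\cite{ALSS}. Recently Lange and Ralph~\cite{LR} have characterised the constant-rate value for Hunt processes and measurable payoffs. State-dependent rates arise when the agent can buy a higher rate, as in Hobson and Zeng~\cite{HZ} and Lempa et al~\cite{LSS}.

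The classical value inherits monotonicity from $g$, and it inherits convexity if $X$ is a martingale (Hobson~\cite{H98}, Ekstr\"om~\cite{Ek}). Hobson~\cite{H}, whose paper is the closest to this one, showed that neither statement holds for $V_\theta$, and discovered that the relevant function is
\[ \Psi(x)=\frac{\theta(x)g(x)}{\beta+\theta(x)}. \]
His main results \cite[Corollaries 5.3 and 5.4]{H} are proved by time-change and coupling. They state that $V_\theta$ is increasing if $\theta$ and $\Psi$ are both increasing, and that $V_\theta$ inherits convexity or concavity from $\Psi$ if $X$ is in natural scale and a certain integral diverges at each infinite endpoint. In these results $X$ solves an SDE and has natural or absorbing boundaries, $\theta$ satisfies integrability conditions in the interior and at accessible endpoints, and $\E^x[\sup_{s\ge t}e^{-\beta s}g(X_s)]$ is finite and tends to zero as $t\uparrow\infty$.

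The first goal of this paper is to find the definitive form of these results. We allow any regular diffusion and any Borel $\theta$ and $g$ for which $V_\theta$ is finite. We show that if $\Psi$ is increasing then so is $V_\theta$, whatever the shape of $\theta$. More generally, $V_\theta-c$ has no more sign changes than $\Psi-c$ for any constant $c$, so that unimodality is also inherited (Theorem~\ref{thm:mono}). In natural scale, concavity is always inherited, and convexity is inherited if and only if Hobson's integral diverges at those infinite endpoints where $\Psi$ is unbounded (Theorem~\ref{thm:conv}). Conversely, if $V_\theta$ is increasing, convex or concave for every martingale diffusion, then $\Psi$ has the same property (Theorem~\ref{thm:iff}). Hence no weaker condition on $(\theta,g)$ can work for all diffusions.

Our starting point is the equation $\sL V_\theta=F(\cdot,V_\theta)$, where $\sL$ is the generator of $X$ and
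\begin{equation}\label{eq:F}
F(x,v)=\beta v-\theta(x)(g(x)-v)^+=\min\{\beta v,\ (\beta+\theta(x))(v-\Psi(x))\}.
\end{equation}
The function $F(x,\cdot)$ is strictly increasing and vanishes at $\Psi(x)$. This suggests that $V_\theta\le\Psi$ at a local maximum of $V_\theta$, and that $V_\theta\ge\Psi$ at a local minimum. Theorem~\ref{thm:sign} is a version of this observation which needs neither smoothness nor boundary conditions. Counting sign changes by a maximum principle is an old idea which goes back to Sturm, see for example Matano~\cite{Matano}. For linear functionals of a diffusion the corresponding statement is the variation diminishing property, see Karlin~\cite{Karlin}.

The second goal is to treat convexity when $X$ has a drift $b$. In \cite{H} this is done for Brownian motion and exponential Brownian motion with a constant rate. For the classical problem, Alvarez~\cite{Alvarez} and Alvarez et al~\cite{AMR} obtain convexity from the monotonicity of $\beta x-b(x)$. We give an explicit sufficient condition for state-dependent rates (Theorem~\ref{thm:drift}). Then, on $\R$ and for continuous data satisfying linear growth conditions, we give a necessary and sufficient condition for $V_\theta$ to be convex for every volatility (Theorem~\ref{thm:all}). The role of $\Psi$ passes to the solution of the first-order equation $bv'=F(\cdot,v)$.

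Section~\ref{sec:eg} contains examples which indicate the reach and the limits of the results. Section~\ref{sec:form} sets up the problem and derives the basic properties of $V_\theta$. Section~\ref{sec:shape} proves that $V_\theta$ inherits the shape of $\Psi$, Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:drift} deals with drift.

\section{Examples and counterexamples}\label{sec:eg}

\begin{eg}
Let $X$ be exponential Brownian motion with drift $\mu<\beta$. Let $g(x)=(x-K)^+$ and $\theta(x)=\lambda x^{-\gamma}$, where $K,\lambda,\gamma>0$, so that opportunities become scarce as the price rises. For $x>K$ we have $\Psi(x)=\lambda(x-K)/(\lambda+\beta x^\gamma)$, and $\Psi'$ has the sign of $\lambda x^{1-\gamma}+\beta\gamma K+\beta(1-\gamma)x$. By Theorem~\ref{thm:mono}, $V_\theta$ is increasing if $\gamma\le1$ and unimodal if $\gamma>1$. In the second case $0<V_\theta(x)\le\E^x\int_0^\infty e^{-\beta t}(\theta g)(X_t)dt\to0$ as $x\uparrow\infty$.

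Thus $V_\theta$ is increasing exactly when $\gamma\le1$, although $\theta$ is always strictly decreasing.
\end{eg}

\begin{eg}
Let $X$ move on $[0,\infty)$ by unit upward jumps at unit rate. Let $\beta=1$, let $\theta$ be bounded, positive and strictly increasing, and choose $g$ so that $\Psi(x)=1+I_{\{x\ge1\}}$. Put $v=1+1/(2+\theta)$ on $[0,1)$ and $v=2$ on $[1,\infty)$. Then $v(x+1)-v(x)=F(x,v(x))$, and the verification argument in Proposition~\ref{prop:bounded} gives $V_\theta=v$. This function is strictly decreasing on $[0,1)$.

So continuity of paths is essential, even if $X$ is stochastically monotone and $\theta$ is increasing.
\end{eg}

\begin{eg}\label{eg:wild}
Let $X$ be Brownian motion and $g=1$. Let $(r_k)$ enumerate the rationals, and put $\theta(x)=\sum_k2^{-k}|x-r_k|^{-1}$, with $\theta=0$ on the null set where the sum diverges. By the occupation times formula $\int_0^t\theta(X_s)ds=\infty$ for all $t>0$. Events therefore accumulate at time zero, and $V_\theta=1$. On the other hand $\Psi<1$, and $\Psi$ has essential supremum $1$ on every interval, so it is not almost everywhere equal to a monotone or a convex function.

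A converse for arbitrary $\theta$ must therefore draw on a sufficiently rich family of diffusions.
\end{eg}

\begin{eg}
Let $dX_t=a(X_t)dB_t+2dt$ on $\R$ and let $\beta=\theta=1$. Put $v(x)=2+\sqrt{1+x^2}$ and $g=2(v-v')$. Then $g\ge v$ and $2v'=F(\cdot,v)$, so Theorem~\ref{thm:all} shows that $V_\theta$ is convex for every volatility $a$. However $g''(-1)<0$.

Thus, when there is a drift, convexity of $\Psi=g/2$ is no longer necessary.
\end{eg}

\section{Problem formulation and first results}\label{sec:form}

\subsection{Problem specification}

Let $\sI\subseteq\R$ be an interval with endpoints $\ell<r$ and interior $\sI^\circ$. Let $X$ be a regular diffusion on $\sI$. By this we mean a continuous strong Markov process with infinite lifetime which, from any point of $\sI^\circ$, hits any $y\in\sI$ with positive probability. Write $H_y$ for the hitting time. An endpoint which belongs to $\sI$ may be absorbing or reflecting, and sticky points are allowed.

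Let $\theta,g:\sI\to[0,\infty)$ be Borel. Let $\Pi$ be a unit-rate Poisson random measure on $(0,\infty)^2$, independent of $X$, and use the usual augmentation of the filtration generated by $X$ and $\Pi$. As in \cite[Section 3.2]{H}, set
\[ \T^\theta=\{t:(t,z)\in\Pi\mbox{ for some }z\le\theta(X_t)\}. \]
This set may be empty, or may have accumulation points. In \eqref{eq:V}, $\sT(\T^\theta)$ consists of the stopping times with values in $\T^\theta\cup\{\infty\}$, and discounted payoffs are zero at time $\infty$. We usually write $V$ for $V_\theta$.

\begin{sass}
$V$ is finite on $\sI$.
\end{sass}

Monotonicity is understood in the weak sense. Given alternating signs $\epsilon_1,\ldots,\epsilon_k$, a function $\varphi$ \emph{has the pattern} $(\epsilon_1,\ldots,\epsilon_k)$ if $\epsilon_i\varphi(x_i)>0$ for some $x_1<\cdots<x_k$. The number of sign changes $S(\varphi)$ is the supremum of $k-1$ over such patterns, with $S(0)=0$. A function $\varphi$ is increasing if and only if $\varphi-c$ has the pattern $(+,-)$ for no constant $c$. It is convex if and only if $\varphi-h$ has the pattern $(-,+,-)$ for no affine $h$.

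\subsection{Resolvents, natural scale and boundary behaviour}\label{ssec:facts}

We use the following standard facts, see Borodin and Salminen~\cite[Chapter II]{BS} or Revuz and Yor~\cite[Section VII.3]{RY}. Let $R_\alpha k(x)=\E^x\int_0^\infty e^{-\alpha t}k(X_t)dt$. If $R_\beta|k|$ is finite and $u=R_\beta k$, then for every stopping time $\sigma$ we have Dynkin's formula
\begin{equation}\label{eq:dynkin}
u(x)=\E^x\Big[e^{-\beta\sigma}u(X_\sigma)+\int_0^\sigma e^{-\beta t}k(X_t)dt\Big].
\end{equation}
If $k$ is bounded and Borel then $R_\beta k$ is continuous on $\sI$. If $x$ is not absorbing then $\E^x[e^{-\beta H_y}]\to1$ as $y\to x$.

We say that $X$ is \emph{in natural scale} if it is a local martingale. Endpoints in $\sI$ are then absorbing. Such diffusions correspond to speed measures $m$, which are the Radon measures on $\sI^\circ$ of full support such that, for each finite endpoint $e$,
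\begin{equation}\label{eq:feller}
e\notin\sI\quad\mbox{if and only if}\quad\int_e|y-e|\,m(dy)=\infty.
\end{equation}
Here $\int_e=\infty$ means that the integral is infinite over every neighbourhood of $e$. We normalise $m$ so that, for bounded Borel $k$, the function $u=R_\beta k$ satisfies $u''=(\beta u-k)m$ on $\sI^\circ$ in the sense of distributions. Thus $m(dx)=2a(x)^{-2}dx$ if $dX_t=a(X_t)dB_t$. By Kotani~\cite{Kotani}, $X$ is a martingale if and only if
\begin{equation}\label{eq:kotani}
\int_e|y|\,m(dy)=\infty\quad\mbox{at each infinite endpoint }e.
\end{equation}

\subsection{First results}

We begin with bounded data. The argument is standard (compare \cite{LRS,LR} for constant rates).

\begin{prop}\label{prop:bounded}
Suppose $\theta$ and $g$ are bounded. Then $V$ is bounded and continuous, and $V=R_\beta[\theta(g-V)^+]$.
\end{prop}

\begin{proof}
Suppose $\theta\le\lambda$. The map $v\mapsto R_{\beta+\lambda}[\lambda v+\theta(g-v)^+]$ is a contraction on bounded Borel functions, with constant $\lambda/(\beta+\lambda)$. By the resolvent equation its fixed point satisfies $v=R_\beta[\theta(g-v)^+]$, and so is continuous. For $\tau\in\sT(\T^\theta)$, \eqref{eq:dynkin} and the compensation formula for $\Pi$ give
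\[ v(x)=\E^x\Big[e^{-\beta\tau}v(X_\tau)+\sum_{t\in\T^\theta,\ t\le\tau}e^{-\beta t}(g-v)^+(X_t)\Big]\ge\E^x[e^{-\beta\tau}g(X_\tau)]. \]
There is equality if $\tau$ is the first event at which $g(X_t)\ge v(X_t)$. Hence $v=V$.
\end{proof}

For general data let $V_n$ be the value function with rate $\theta\wedge n$ and payoff $g\wedge n$. Then
\[ V_n=R_\beta f_n,\qquad\mbox{where}\quad f_n=(\theta\wedge n)(g\wedge n-V_n)^+\le\theta(g-V_n)^+. \]
Put $f=\theta(g-V)^+$.

\begin{prop}\label{prop:general}
\begin{enumerate}
\item[(i)] $V_n\uparrow V$, and $V(e)=\Psi(e)$ at an absorbing endpoint $e$.
\item[(ii)] For every stopping time $\sigma$,
\begin{equation}\label{eq:super}
V(x)\ge\E^x\Big[e^{-\beta\sigma}V(X_\sigma)+\int_0^\sigma e^{-\beta t}f(X_t)dt\Big].
\end{equation}
\item[(iii)] $V$ is lower semi-continuous on $\sI$, and continuous at every non-absorbing point.
\item[(iv)] If $X$ is in natural scale then $F(\cdot,V)$ is locally $m$-integrable, and on $\sI^\circ$
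\begin{equation}\label{eq:ode}
V_n''=(\beta V_n-f_n)m\ge F(\cdot,V_n)m,\qquad\quad V''\le F(\cdot,V)m.
\end{equation}
The last inequality is an equality if $\theta$ is locally $m$-integrable.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $\T^{\theta\wedge n}\uparrow\T^\theta$ we have $V_n\le V_{n+1}\le V$. Given $\tau\in\sT(\T^\theta)$, let $\tau_n=\tau$ if $\tau\in\T^{\theta\wedge n}$ and $\tau_n=\infty$ otherwise. Then $\tau_n\in\sT(\T^{\theta\wedge n})$ and $e^{-\beta\tau_n}(g\wedge n)(X_{\tau_n})\uparrow e^{-\beta\tau}g(X_\tau)$. Hence $V_n\uparrow V$, whether or not $V$ is finite. At an absorbing point it is optimal to stop at the first event, and this yields $\Psi(e)$.

(ii) By (i), $f_n\to f$ pointwise. Apply \eqref{eq:dynkin} to $V_n$ and use Fatou's lemma.

(iii) Lower semi-continuity follows from (i). By (ii), $V(x)\ge\E^x[e^{-\beta H_y}]V(y)$, which gives upper semi-continuity at non-absorbing $x$.

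(iv) The statement about $V_n$ follows from $V_n=R_\beta f_n$. Integrate it against a non-negative $\phi\in C_c^\infty(\sI^\circ)$. Fatou's lemma gives $\int\phi f\,dm\le\beta\int\phi V\,dm-\int\phi''V\,dx<\infty$, as required. If $\theta$ is locally integrable then the bound $f_n\le\theta g\le f+\theta V$ allows us to use dominated convergence instead.
\end{proof}

\begin{rem}
Let $V_\theta^{(n)}$ be the value when only the first $n$ events may be used. If the events have no finite accumulation point then the argument for (i) shows that $V_\theta^{(n)}\uparrow V_\theta$. So the growth condition in \cite[Proposition 5.1]{H} is not needed, and the results below also contain those of \cite[Theorems 4.5 and 4.8]{H} on $\lim_nV_\theta^{(n)}$.
\end{rem}

The last result of this section is a maximum principle.

\begin{lem}\label{lem:max}
Suppose $X$ is in natural scale and $\kappa\ge\beta$ is a Borel function. Suppose $D$ is continuous on $\sI^\circ$ and $D''\ge\kappa Dm$ on $\{D>0\}$. Suppose that at each endpoint $e$ one of the following holds:
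\begin{enumerate}
\item[(a)] $e\in\sI$ and $\limsup_{x\to e}D(x)\le0$;
\item[(b)] $e\notin\sI$ and $D$ is bounded above near $e$;
\item[(c)] $e$ is infinite, $D(x)\le C|x|$ near $e$, and $\int_e|y|\kappa(y)m(dy)=\infty$.
\end{enumerate}
Then $D\le0$.
\end{lem}

\begin{proof}
Suppose not. On a component of $\{D>0\}$ the function $D$ is convex, and it is not constant since $m$ has full support. By symmetry we may assume that its right derivative at some point $x_0$ of the component is $c>0$. Then the component contains $[x_0,r)$, and there $D(x)\ge D(x_0)+c(x-x_0)$. This rules out (a) at $r$, and also (b) if $r=\infty$. If $r$ is finite and $r\notin\sI$ then $D(r-)\ge\beta D(x_0)\int_{(x_0,r)}(r-y)m(dy)=\infty$ by \eqref{eq:feller}, so (b) fails again. Under (c) we would have $D'(\infty)\ge\int_{(x_0,\infty)}\kappa D\,dm=\infty$, which contradicts the linear bound.
\end{proof}

\section{Monotonicity and convexity of $V_\theta$}\label{sec:shape}

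Call $u$ a \emph{test function} if it is continuous and $u=R_\beta k$ for a Borel function $k$ with $R_\beta|k|$ finite. Its \emph{residual} is
\[ \rho_u=\theta(g-u)^+-k. \]
Formally $\rho_u=\sL u-F(\cdot,u)$. The residual can be computed without solving the stopping problem.

\begin{thm}\label{thm:sign}
Let $u$ be a test function. If $V-u$ has the pattern $(\epsilon_1,\ldots,\epsilon_j)$, then there are points $x_1<\cdots<x_j$ such that both $V-u$ and $\rho_u$ have the strict sign $\epsilon_i$ at $x_i$. In particular $S(V-u)\le S(\rho_u)$.
\end{thm}

\begin{proof}
Points which exhibit the pattern lie in disjoint intervals, each of which is a connected component of $\{V<u\}$ or of $\{V>u\}$. So it is enough to show that each such component $J$ contains a point at which $\rho_u$ has the same strict sign as $V-u$.

Let $J$ be a component of $\{V<u\}$, and suppose that $\rho_u\ge0$ on $J$. Start $X$ at $x\in J$ and let $\sigma$ be the exit time from $J$. By Proposition~\ref{prop:general}(iii), $J$ is either open in $\sI$ or a single absorbing point. Hence, if $\sigma<\infty$, then $X_\sigma$ is an endpoint of $J$ lying outside $J$, and $V(X_\sigma)\ge u(X_\sigma)$. On $J$ we have $f\ge\theta(g-u)^+\ge k$. Comparing \eqref{eq:super} with \eqref{eq:dynkin} gives $V(x)\ge u(x)$, a contradiction.

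Now let $J$ be a component of $\{V>u\}$, and suppose that $\rho_u\le0$ on $J$. Take $x\in J$ and $n$ with $V_n(x)>u(x)$. Let $J_n\subseteq J$ be the component of the relatively open set $\{V_n>u\}$ which contains $x$, and let $\sigma$ be the exit time from $J_n$. Then $V_n(X_\sigma)=u(X_\sigma)$ if $\sigma<\infty$, and $f_n\le\theta(g-u)^+\le k$ on $J_n$. Applying \eqref{eq:dynkin} to $V_n$ and to $u$ gives $V_n(x)\le u(x)$, again a contradiction.
\end{proof}

\begin{thm}\label{thm:mono}
For every constant $c$, each pattern of $V_\theta-c$ is a pattern of $\Psi-c$, so that
\[ S(V_\theta-c)\le S(\Psi-c). \]
In particular, if $\Psi$ is increasing then $V_\theta$ is increasing. The same holds with `increasing' replaced by `decreasing', `unimodal' (that is, quasi-concave) or `quasi-convex'.
\end{thm}

\begin{proof}
The constant $c=R_\beta(\beta c)$ is a test function. Its residual is $-F(\cdot,c)$, which has the sign of $\Psi-c$. Apply Theorem~\ref{thm:sign}. The four shapes are characterised by the absence, at every level $c$, of the patterns $(+,-)$, $(-,+)$, $(+,-,+)$ and $(-,+,-)$ respectively.
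\end{proof}

We turn to convexity in natural scale. Affine functions need not be test functions when $X$ is a strict local martingale, so we use Lemma~\ref{lem:max} instead. As in \cite[Proposition 3.7 and Theorem 4.8]{H}, the route to convexity passes through the inequality $V\ge\Psi$.

\begin{thm}\label{thm:conv}
Suppose $X$ is in natural scale.
\begin{enumerate}
\item[(i)] If $\Psi$ is concave then $V_\theta$ is concave and $V_\theta\le\Psi$.
\item[(ii)] Suppose $\Psi$ is convex. Then $V_\theta$ is convex if and only if
\begin{equation}\label{eq:K}
\int_e|y|(\beta+\theta(y))m(dy)=\infty\quad\mbox{at each infinite endpoint $e$ near which $\Psi$ is unbounded.}
\end{equation}
In that case $V_\theta\ge\Psi$. In particular, $V_\theta$ is convex if $X$ is a martingale.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $h\ge\Psi$ be a supporting line at an interior point, and let $D=V_n-h$. Then $D$ is continuous on $\sI$, bounded above, and non-positive at endpoints in $\sI$. On $\{D>0\}$, by \eqref{eq:ode} and \eqref{eq:F},
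\[ D''\ge F(\cdot,V_n)m\ge\beta(V_n-\Psi)m\ge\beta Dm. \]
Lemma~\ref{lem:max} gives $V_n\le h$. Hence $V\le\Psi$, and then $V''\le F(\cdot,V)m\le0$. So $V$ is concave on $\sI^\circ$, and by lower semi-continuity it is concave on $\sI$.

(ii) Suppose \eqref{eq:K} holds. Let $h\le\Psi$ be a supporting line at an interior point, and let $D=h-V$. On $\{D>0\}$ we have $V<\Psi$, and so
\[ D''\ge-F(\cdot,V)m=(\beta+\theta)(\Psi-V)m\ge(\beta+\theta)Dm. \]
At an endpoint $e\in\sI$, condition (a) of Lemma~\ref{lem:max} holds because $V$ is lower semi-continuous and $V(e)=\Psi(e)$. Since $D\le h\le\Psi$, one of (b) and (c) holds at any other endpoint, with $\kappa=\beta+\theta$. Thus $V\ge h$, and it follows that $V\ge\Psi$ on $\sI$.

Now take $x<z$ in $\sI$, and let $h$ be the affine function which agrees with $V$ at $x$ and $z$. Then $\Psi\le h$ on $[x,z]$. By \eqref{eq:ode}, $V_n-h$ is convex on each subinterval of $(x,z)$ on which it is positive. It is also continuous on $[x,z]$ and non-positive at $x$ and $z$. Hence $V_n\le h$ on $[x,z]$, and letting $n\uparrow\infty$ shows that $V$ is convex. For a martingale, \eqref{eq:K} follows from \eqref{eq:kotani}.

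Conversely, suppose that $V$ is convex and that \eqref{eq:K} fails, say at $r=\infty$. We have
\[ 0\le V''\le F(\cdot,V)m\le\beta Vm. \]
So $V\ge\Psi$ holds $m$-almost everywhere, and hence throughout $\sI^\circ$ by continuity. As $\Psi$ is convex and unbounded near $\infty$, we deduce that $\liminf_{x\uparrow\infty}V(x)/x>0$.

Write $V'$ for the right derivative. Choose $x_0\ge1$ in $\sI^\circ$ with $V'(x_0)>0$ and $\int_{(x_0,\infty)}y(\beta+\theta)\,dm\le\frac12$. For $x_0<y\le x$ we have $V(y)\le y(V(x_0)+V'(x))$. Integrating $V''\le\beta Vm$ gives
\[ V'(x)\le V'(x_0)+\tfrac12(V(x_0)+V'(x)). \]
Therefore $V'$ is bounded on $(x_0,\infty)$, the function $\Psi\le V$ grows at most linearly, and $\theta g=(\beta+\theta)\Psi$ is $m$-integrable on $(x_0,\infty)$. Since $V_n$ is bounded and $V_n''\ge-\theta g\,m$, we have $V_n'(x)\le\int_{(x,\infty)}\theta g\,dm$ for $x\ge x_0$. This bound does not depend on $n$ and tends to zero as $x\uparrow\infty$. Hence $V(x)/x\to0$, a contradiction.
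\end{proof}

\section{Necessity of the conditions on $\Psi$}\label{sec:converse}

We recover $\Psi$ from the value functions of slow diffusions. In this section a \emph{shape} is any one of the properties `increasing', `decreasing', `convex' and `concave'.

\begin{lem}\label{lem:slow}
Let $m_0$ and $m_1$ be Radon measures on $\sI^\circ$ for which $\theta$ is locally integrable. Suppose that, for each integer $N\ge1$, $m_0+Nm_1$ is the speed measure of a diffusion in natural scale on $\sI$, with value function $W_N$. Suppose that $\sup_NW_N$ is finite on $\sI$ and that all the $W_N$ have a given shape. Then there is a function of that shape which equals $\Psi$ at the endpoints in $\sI$ and $m_1$-almost everywhere.
\end{lem}

\begin{proof}
Non-negative functions of a given shape which are bounded pointwise are uniformly bounded on compact subsets of $\sI^\circ$. Also $W_N=\Psi$ at endpoints in $\sI$. By Helly's theorem or the Arzel\`a--Ascoli theorem, a subsequence converges pointwise on $\sI$ to a function $W$ of the same shape. For $\phi\in C_c^\infty(\sI^\circ)$, Proposition~\ref{prop:general}(iv) gives
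\[ \int\phi F(\cdot,W_N)\,dm_1=\frac1N\Big(\int\phi''W_N\,dx-\int\phi F(\cdot,W_N)\,dm_0\Big). \]
Since $|F(\cdot,W_N)|\le|F(\cdot,W_1)|+(\beta+\theta)|W_N-W_1|$, dominated convergence gives $\int\phi F(\cdot,W)\,dm_1=0$. Hence $F(\cdot,W)=0$, or equivalently $W=\Psi$, $m_1$-almost everywhere.
\end{proof}

\begin{thm}\label{thm:iff}
Let $\sI$ be any interval and let $\theta,g:\sI\to[0,\infty)$ be any Borel functions. Consider the regular diffusions on $\sI$ for which $V_\theta$ is finite.
\begin{enumerate}
\item[(i)] $V_\theta$ is increasing (decreasing) for all of them if and only if $\Psi$ is increasing (decreasing).
\item[(ii)] $V_\theta$ is convex (concave) for all the martingales among them if and only if $\Psi$ is convex (concave).
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is contained in Theorems~\ref{thm:mono} and \ref{thm:conv}. For necessity, suppose that $V_\theta$ has a given shape for every martingale diffusion for which it is finite. Let $A_0\subset\sI^\circ$ be finite and non-empty. We construct diffusions which are very sticky on $A_0$.

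Form $A\subset\sI^\circ$ by adding to $A_0$, for each endpoint not in $\sI$, a sequence which starts beyond $A_0$ and converges monotonically to that endpoint. There is a convex, piecewise linear function $U_0\ge1$ on $\sI$, with kinks only in $A$, such that $U_0\ge g$ on $A$ and at the endpoints in $\sI$. Indeed, start from a large constant, and work outwards from $A_0$, steepening the graph at each point of $A$ enough to exceed $g$ at the next one. Fix $y_0\in A_0$ and put
\[ m_0(dy)=\frac{e^{-|y|}\,dy}{(1+\theta(y))(1+g(y))},\qquad U(x)=U_0(x)+\int\frac{|x-y_0|+|y-y_0|-|x-y|}{2}\,(\theta g)(y)\,m_0(dy). \]
Then $U$ is finite and continuous, $U\ge U_0$, and $U''=\nu-\theta g\,m_0$ for a Radon measure $\nu\ge0$ carried by $A$. Let $m_1$ give finite positive mass to each point of $A$, and no mass elsewhere. Take these masses so large that $\beta m_1\ge\nu$, and that for $m_1$ the relevant integral in \eqref{eq:feller} or \eqref{eq:kotani} diverges at each endpoint not in $\sI$. Then $m=m_0+Nm_1$ is the speed measure of a martingale diffusion on $\sI$.

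For this diffusion let $D=V_n-U$. On $A\cap\{D>0\}$ we have $V_n>g$ and so $f_n=0$. Hence, on $\{D>0\}$, we have $f_nm\le\theta g\,m_0$ and
\[ D''\ge\beta V_nm-\nu\ge\beta(V_n-1)m\ge\beta Dm. \]
Moreover $D$ is continuous, bounded above, and non-positive at endpoints in $\sI$. By Lemma~\ref{lem:max}, $V_n\le U$. Thus the value function $W_N$ is at most $U$ for every $N$. In particular it is finite, and so has the given shape. By Lemma~\ref{lem:slow}, some function of that shape agrees with $\Psi$ on $A_0$ and at the endpoints in $\sI$. Since $A_0$ was arbitrary, $\Psi$ has that shape.
\end{proof}

Under the integrability assumptions of \cite{H} there is no need for sticky points. One diffusion, run at different speeds, determines the shape of $\Psi$ up to a null set.

\begin{cor}
Suppose $X$ is in natural scale, $w$ is finite and $\theta$ is locally $m$-integrable. If the value function for $(X_{t/N})_{t\ge0}$ has a given shape for every integer $N\ge1$, then $\Psi$ is $m$-almost everywhere equal to a function of that shape.
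\end{cor}

\begin{proof}
Slowing the process only increases the discounting, so these value functions are bounded by $w$. Apply Lemma~\ref{lem:slow} with $m_0=0$ and $m_1=m$.
\end{proof}

Example~\ref{eg:wild} shows that local integrability cannot be omitted from the corollary.

\section{Convexity of $V_\theta$ for diffusions with drift}\label{sec:drift}

Suppose now that
\begin{equation}\label{eq:sde}
dX_t=a(X_t)dB_t+b(X_t)dt,
\end{equation}
where $a>0$ and $(1+|b|)/a^2$ is locally integrable on $\sI^\circ$. Accessible endpoints are absorbing, and we set $b=0$ there. Define
\[ p(x)=x-\frac{b(x)}{\beta},\qquad\quad q(x)=x-\frac{b(x)}{\beta+\theta(x)}. \]
In place of the martingale property we use the condition
\begin{equation}\label{eq:trans}
R_\beta|p|(x)<\infty\quad\mbox{and}\quad x=\beta R_\beta p(x)\qquad\mbox{for all }x\in\sI.
\end{equation}
By It\^o's formula, the second part follows from the first if $\int_0^t a(X_s)dB_s$ is a martingale and $e^{-\beta t}\E^x|X_t|\to0$. Under \eqref{eq:trans} every affine $h:\R\to\R$ is a test function, with $k=\beta\,h\circ p$, and
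\begin{equation}\label{eq:rho}
\rho_h=bh'-F(\cdot,h)=\max\{-\beta\,h\circ p,\ (\beta+\theta)(\Psi-h\circ q)\}.
\end{equation}

\begin{thm}\label{thm:drift}
Suppose \eqref{eq:trans} holds and $p$ and $q$ are increasing. Suppose $\Psi=\Phi\circ q$, where $\Phi$ is convex on an interval containing $q(\sI)$. Then $V_\theta$ is convex.
\end{thm}

\begin{proof}
For affine $h$, the set $\{\rho_h<0\}=\{h\circ p>0\}\cap\{(h-\Phi)\circ q>0\}$ is an intersection of two intervals. So $\rho_h$ does not have the pattern $(-,+,-)$. By Theorem~\ref{thm:sign}, nor does $V-h$.
\end{proof}

If $b=0$ the hypothesis on $\Psi$ is that it is convex. If $\theta>0$ is constant and $b$ is affine with slope less than $\beta$, it is that $g$ is convex. This includes exponential Brownian motion with drift less than $\beta$, for which see \cite[Theorem 3.2]{H}.

To obtain a condition which is also necessary we restrict the setting. For the rest of the paper $\sI=\R$, the functions $b$, $\theta$ and $g$ are continuous, and for some constants $C$ and $\mu\in[0,\beta)$,
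\begin{equation}\label{eq:growth}
|b(x)|+g(x)\le C(1+|x|),\qquad\quad xb(x)\le\mu x^2+C.
\end{equation}
A \emph{volatility} is a Borel function $a>0$ of at most linear growth such that $a^{-2}$ is locally integrable.

For each volatility, \eqref{eq:sde} has a non-exploding solution, unique in law, whose stochastic integral is a martingale. Let $\chi\ge1$ be a $C^2$ function equal to $|x|$ for large $|x|$. Then $\frac12a^2\chi''+b\chi'\le\mu\chi+C_1$, where $C_1\geq 0$ depends on $a$ only through an upper bound for $a^2|\chi''|$. It follows that $\E^x\chi(X_t)\le(\chi(x)+C_1t)e^{\mu t}$, so \eqref{eq:trans} holds. It also follows that $e^{-\beta t}(\chi(X_t)+C_1/\beta)$ is a supermartingale, whence
\begin{equation}\label{eq:bound}
V\le(\chi+C_1/\beta)\sup(g/\chi).
\end{equation}
By Proposition~\ref{prop:general}(iv) and a change of scale, $V'$ is locally absolutely continuous and
\begin{equation}\label{eq:second}
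\tfrac12a^2V''=F(\cdot,V)-bV'\quad\mbox{almost everywhere.}
\end{equation}

Setting $a=0$ gives the equation
\begin{equation}\label{eq:first}
bv'=F(\cdot,v).
\end{equation}
A \emph{convex solution} is a convex function $v$ of at most linear growth which satisfies \eqref{eq:first} almost everywhere. By taking one-sided limits, \eqref{eq:first} then holds at every point and for every choice of subgradient $v'$. The next lemma and its mirror image show that there is at most one convex solution.

\begin{lem}\label{lem:unique}
Suppose $v_1$ and $v_2$ are convex on $\R$, grow at most linearly, and satisfy \eqref{eq:first} almost everywhere on $(z,\infty)$. If $b(z)\ge0$ then $v_1(z)=v_2(z)$.
\end{lem}

\begin{proof}
Let $\Delta=|v_1-v_2|$. By \eqref{eq:F}, $b\Delta'\ge\beta\Delta$ almost everywhere on $(z,\infty)$. If $b$ has a first zero $z^*\ge z$, then $v_1(z^*)=\Psi(z^*)=v_2(z^*)$, and so $\Delta(z)\le\Delta(z^*)=0$. Otherwise $b>0$ on $[z,\infty)$, and $b(x)\le\mu'x$ for large $x$, where $\mu<\mu'<\beta$. Then $\Delta(z)>0$ would force $\Delta$ to grow at least as fast as $x^{\beta/\mu'}$.
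\end{proof}

A \emph{chord} of $v$ is an affine function $h$ such that the interval $\{h>v\}$ is non-empty and bounded.

\begin{thm}\label{thm:all}
$V_\theta$ is convex for every volatility if and only if
\begin{enumerate}
\item[(a)] equation \eqref{eq:first} has a convex solution $v$, and
\item[(b)] there is no chord $h$ of $v$ such that $\rho_h$ has the pattern $(-,+,-)$ on $\{h>v\}$.
\end{enumerate}
In that case $V_\theta\ge v$. If $p$ and $q$ are increasing then (a) implies (b), so that (a) alone is necessary and sufficient.
\end{thm}

\begin{proof}
If $v$ is a convex solution and $h$ is affine then, for any subgradient $v'$,
\begin{equation}\label{eq:id}
\rho_h=b\,(h'-v')-\{F(\cdot,h)-F(\cdot,v)\}.
\end{equation}
The term in braces is strictly positive on $\{h>v\}$. Let $s_\pm=\lim_{x\to\pm\infty}v'(x)$. Provided $\{h>v\}$ is non-empty, $h$ is a chord exactly when $s_-<h'<s_+$.

\medskip\noindent\emph{Sufficiency.} Assume (a) and (b), and fix a volatility. We first show that $V\ge v$. By the It\^o--Tanaka formula, $e^{-\beta t}v(X_t)+\int_0^te^{-\beta s}[\theta(g-v)^+](X_s)ds$ is a local submartingale. Let $\sigma$ be the exit time from $\{V<v\}$, and let $\zeta_n=n\wedge\inf\{t:|X_t|\ge n\}$. Stop at $\sigma\wedge\zeta_n$ and subtract \eqref{eq:super}, noting that $\theta(g-v)^+\le f$ on $\{V<v\}$. For a constant $C_2$ this gives
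\[ v(x)-V(x)\le C_2\,\E^x[e^{-\beta\zeta_n}(1+|X_{\zeta_n}|)]\le C_2\,\E^x\int_{\zeta_n}^\infty\beta e^{-\beta t}(1+|p(X_t)|)dt, \]
where the second inequality uses \eqref{eq:trans}. The right-hand side tends to zero.

Next we show that all secant slopes of $V$ lie in $[s_-,s_+]$. If one exceeds $s_+$, then $V-h$ has the pattern $(-,+)$ for some affine $h$ of slope $s_+$. By Theorem~\ref{thm:sign} there are $x_1<x_2$ with $h(x_1)>V(x_1)\ge v(x_1)$ and $\rho_h(x_1)<0<\rho_h(x_2)$. Since $h-v$ is increasing, $h(x_2)>v(x_2)$. Then \eqref{eq:id} shows that $h'\ne v'(x_2+)$, and so $h'>v'(x_2+)$. All these strict inequalities survive a small decrease in the slope of $h$, after which $h$ is a chord. Now $h-v$ attains its maximum at some $x_3>x_2$. There $h'$ is a subgradient of $v$, and so $\rho_h(x_3)<0$ by \eqref{eq:id}. This contradicts (b). The argument for $s_-$ is symmetric.

Finally, suppose that $V-h$ has the pattern $(-,+,-)$ for some affine $h$. Then $h'$ lies strictly between two secant slopes of $V$, so $s_-<h'<s_+$. By Theorem~\ref{thm:sign}, $\rho_h$ has the same pattern at three points, of which the outer two lie in $\{h>V\}\subseteq\{h>v\}$. This contradicts (b). Hence $V$ is convex.

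\medskip\noindent\emph{Necessity.} Suppose $V$ is convex for every volatility. Fix $y\le z$. For $0<\varepsilon\le1$ let $V^\varepsilon$ be the value function for the volatility equal to $1/\varepsilon$ on $(y,z)$ and to $\varepsilon$ elsewhere. If we choose $\chi$ to be constant on $[y,z]$ then \eqref{eq:bound} is uniform in $\varepsilon$. So the convex functions $V^\varepsilon$ are uniformly Lipschitz. Along a sequence $\varepsilon\downarrow0$ they converge locally uniformly to a convex function $W$ of at most linear growth, and their derivatives converge almost everywhere.

The right-hand side of \eqref{eq:second} is non-negative and locally bounded, uniformly in $\varepsilon$. Thus $(V^\varepsilon)''=O(\varepsilon^2)$ on $(y,z)$. Outside $(y,z)$ the left-hand side tends to zero in $L^1$, because $\int(V^\varepsilon)''dx$ is bounded. Therefore $W$ satisfies \eqref{eq:first} almost everywhere outside $(y,z)$, and the choice $y=z$ proves (a). If $y<z$ then $W$ agrees on $[y,z]$ with an affine function $L$, and
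\begin{equation}\label{eq:L}
\rho_L\le0\mbox{ on }[y,z],\qquad\rho_L(y)=0\mbox{ if }b(y)>0,\qquad\rho_L(z)=0\mbox{ if }b(z)<0.
\end{equation}
The first statement is the limit of $b(V^\varepsilon)'\le F(\cdot,V^\varepsilon)$. The second follows from the first and $b(y)L'\ge b(y)W'(y-)=F(y,L(y))$. The third is symmetric.

Suppose that (b) fails for a chord $h$ and points $x_1<x_2<x_3$, and let $z_+$ be the right endpoint of $\{h>v\}$. By \eqref{eq:id}, $b$ does not vanish on $\{h>v\}\cap\{\rho_h\ge0\}$. By symmetry we may assume that $b(x_2)>0$. Let $y$ be the last zero of $\rho_h$ in $(x_1,x_2)$. Then $b$ has no zero in $[y,x_2]$, so $b(y)>0$. For any choice of $z>x_2$, let $D=L-h$. Since $\rho_L(y)=\rho_h(y)=0$,
\[ b(y)D'=F(y,L(y))-F(y,h(y)). \]
So the slope $D'$ and the value $D(y)$ have the same sign, possibly zero, and $D(z)$ shares this sign. We now choose $z$ so as to force $D=0$.

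If $b(z_+)\ge0$, take $z=z_+$. Lemma~\ref{lem:unique} gives $L(z)=W(z)=v(z)=h(z)$, and so $D=0$.

If $b(z_+)<0$, then $\rho_h(z_+)>0$ by \eqref{eq:id}, because $v'(z_+)>h'$. At the last zero of $b$ in $(x_2,z_+)$ we have $\rho_h<0$. So we can take $z\in(x_2,z_+)$ with $b(z)<0$ and $\rho_h(z)=0$. By \eqref{eq:L}, $b(z)D'=F(z,L(z))-F(z,h(z))$. Hence $D'$ and $-D(z)$ have the same sign, and again $D=0$.

In both cases $\rho_h(x_2)=\rho_L(x_2)\le0$, a contradiction. This proves (b).

\medskip\noindent\emph{The case of increasing $p$ and $q$.} Assume (a), and suppose that $\rho_h$ has the pattern $(-,+,-)$ at points $x_1<x_2<x_3$ of $\{h>v\}$. Write $p_i=p(x_i)$ and $q_i=q(x_i)$. Let $t_i$ be a supporting line of $v$ at $x_i$, so that $\rho_{t_i}(x_i)=0$. By \eqref{eq:rho}, $h$ is positive at $p_1$ and $p_3$, and hence at $p_2$. Using \eqref{eq:rho} again,
\[ h(q_2)<\Psi(x_2)\le t_2(q_2). \]
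Since $t_2\le v<h$ on $[x_1,x_3]$, the point $q_2$ lies outside this interval. By symmetry suppose that $q_2<x_1$. Then $t_2>h$ on $(-\infty,q_2]$, while convexity of $v$ gives $t_1\ge t_2$ on $(-\infty,x_1]$. Also $q_1\le q_2<x_1$, so $b(x_1)>0$ and $p_1\le q_1$. Thus $t_1>h$ at both $p_1$ and $q_1$. Now \eqref{eq:rho} gives $0=\rho_{t_1}(x_1)<\rho_h(x_1)<0$, which is impossible.
\end{proof}

\begin{eg}
In general (b) does not follow from (a). Let $\beta=\theta=1$ and $g(x)=2x^+$. Let $b$ be continuous and supported in $[-2,-1]$, with $\max b>2$. Then $v(x)=x^+$ is a convex solution and $h(x)=(x+3)/2$ is a chord. On $[-2,-1]$ we have $\rho_h(x)=(b(x)-x-3)/2$, which has the pattern $(-,+,-)$. So $V_\theta$ fails to be convex for some volatility, although $g$, $\Psi$ and $v$ are all convex.
\end{eg}

\begin{thebibliography}{99}

\bibitem{Alvarez} Alvarez, L.H.R. (2003): On the properties of $r$-excessive mappings for a class of diffusions. {\em Annals of Applied Probability}, {\bf 13}(4), 1517--1533.

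\bibitem{ALSS} Alvarez, L.H.R., J. Lempa, H. Saarinen and W. Sillanp\"a\"a (2024): Solutions for Poissonian stopping problems of linear diffusions via extremal processes. {\em Stochastic Processes and their Applications}, {\bf 172}, 104351.

\bibitem{AMR} Alvarez, L.H.R., P. Matom\"aki and T.A. Rakkolainen (2013): A class of solvable optimal stopping problems of spectrally negative jump diffusions. arXiv:1302.4181.

\bibitem{BS} Borodin, A. and P. Salminen (2002): {\em Handbook of Brownian Motion: Facts and Formulae}. Second Edition, Birkh\"auser, Basel.

\bibitem{DW} Dupuis, P. and H. Wang (2002): Optimal stopping with random intervention times. {\em Advances in Applied Probability}, {\bf 34}(1), 141--157.

\bibitem{Ek} Ekstr\"om, E. (2004): Properties of American option prices. {\em Stochastic Processes and their Applications}, {\bf 114}, 265--278.

\bibitem{H98} Hobson, D.G. (1998): Volatility misspecification, option pricing and superreplication via coupling. {\em Annals of Applied Probability}, {\bf 8}(1), 193--205.

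\bibitem{H} Hobson, D.G. (2020): The shape of the value function under Poisson optimal stopping. arXiv:2003.03834.

\bibitem{HZ} Hobson, D.G. and M. Zeng (2019): Constrained optimal stopping, liquidity and effort. {\em Stochastic Processes and their Applications}, DOI:10.1016/j.spa.2019.10.010.

\bibitem{Karlin} Karlin, S. (1968): {\em Total Positivity, Vol. I}. Stanford University Press, Stanford.

\bibitem{Kotani} Kotani, S. (2006): On a condition that one-dimensional diffusion processes are martingales. {\em S\'eminaire de Probabilit\'es} XXXIX, 149--156. Lecture Notes in Mathematics 1874, Springer, Berlin.

\bibitem{LR} Lange, R.-J. and D. Ralph (2026): Poisson optimal stopping and its high-intensity limit. arXiv:2612.14872.

\bibitem{LRS} Lange, R.-J., D. Ralph and K. St{\o}re (2020): Real-option valuation in multiple dimensions using Poisson optional stopping times. {\em Journal of Financial and Quantitative Analysis}, {\bf 55}(2), 653--677.

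\bibitem{Lempa} Lempa, J. (2012): Optimal stopping with information constraint. {\em Applied Mathematics and Optimization}, {\bf 66}(2), 147--173.

\bibitem{LSS} Lempa, J., H. Saarinen and W. Sillanp\"a\"a (2025): Optimal stopping with variable attention. {\em Advances in Applied Probability}, DOI:10.1017/apr.2025.10022.

\bibitem{Matano} Matano, H. (1982): Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation. {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, {\bf 29}, 401--441.

\bibitem{RY} Revuz, D. and M. Yor (1999): {\em Continuous Martingales and Brownian Motion}. Third Edition, Springer, Berlin.

\end{thebibliography}
\end{document}
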